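\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Stationary integral varifolds]
{Stationary integral varifolds asymptotic to \\ a pair of $n$-planes in $\mathbb{R}^{2n}$}
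\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 6$, we prove that a stationary integral varifold asymptotic to a pair of $n$-planes with the symmetric angle condition is a pair of planes or a Lagrangian catenoid. We assume no orientation, cycle condition or regularity. The same uniqueness holds for every Lawlor neck whose angles differ by a factor of at most $n^{\alpha}/2$, where $\alpha>0$ is an absolute constant. It fails, in every dimension, for a pair whose angles differ by the factor $2(n-1)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Schoen}, Schoen proved that a complete minimal hypersurface which is regular at infinity and has two ends is a catenoid or a pair of planes. In \cite{SS86}, Simon and Solomon classified the minimal hypersurfaces whose tangent cone at infinity is an area-minimizing quadratic cone.

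In higher codimension, the first cone to consider is a pair of transverse $n$-planes $P,Q\subset\R^{2n}$. Orient them, and let $0<\theta_1\le\dots\le\theta_n\le\pi-\theta_{n-1}$ be their characterizing angles. By Nance \cite{Nance87} and Lawlor \cite{L89}, $P+Q$ minimizes area exactly when $\theta_n\le\theta_1+\dots+\theta_{n-1}$. The borderline case is the \emph{angle condition}
\begin{equation}\label{eq:angle}
\theta_n=\theta_1+\dots+\theta_{n-1}.
\end{equation}
Put $\phi_j=\theta_j$ for $j<n$ and $\phi_n=\pi-\theta_n$. In suitable coordinates on $\R^{2n}=\Cn$, a pair satisfying \eqref{eq:angle} is
\begin{equation}\label{eq:planes}
P=\diag(e^{i\phi_j/2})\R^n,\quad Q=\diag(e^{-i\phi_j/2})\R^n,\qquad \phi_j>0,\quad \sum_{j=1}^n\phi_j=\pi .
\end{equation}
These planes are the ends of a special Lagrangian submanifold, the Lawlor neck \cite{L89}. Under the \emph{symmetric angle condition}
\begin{equation}\label{eq:symmetric}
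\phi_1=\dots=\phi_n=\frac{\pi}{n},
\end{equation}
the neck is the Lagrangian catenoid of Harvey and Lawson \cite{HL}.

Uniqueness of the neck was first obtained within exact special Lagrangians, by Imagi, Joyce and Oliveira dos Santos \cite{IJO} and by Li and Sz\'ekelyhidi \cite{LS}. In \cite{Lee}, Lee showed that under \eqref{eq:symmetric}, a stationary integral cycle asymptotic to $P+Q$, both as a current and as a varifold, is a pair of planes or a Lagrangian catenoid. In \cite{LW}, Li and Wang extended this to all pairs \eqref{eq:planes}.

The proofs in \cite{Lee,LW} begin by applying Stokes' theorem to a calibration, in order to show that the cycle is special Lagrangian. They do not apply to nonorientable minimal submanifolds, to cycles modulo $p$, or to soap films with triple junctions. Unoriented unions of planes have been studied as area minimizers, for instance in \cite{Morgan,Liang}. Here we assume only stationarity, and ask:

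\medskip
\textit{Is the Lawlor neck determined by its tangent cone at infinity among all stationary integral varifolds?}

\subsection{Main results}

Our first theorem removes the orientation and the cycle condition from \cite[Theorem~1.1]{Lee} in dimensions six and higher.

\begin{theorem}\label{main1}
Let $n\ge6$, and let $P,Q$ satisfy \eqref{eq:symmetric}. Every stationary integral $n$-varifold in $\R^{2n}$ asymptotic to $|P|+|Q|$ is, after a translation and a dilation, $|P|+|Q|$ or the Lagrangian catenoid.
\end{theorem}

Our second theorem treats unequal angles. It allows any fixed ratio between the angles once the dimension is large.

\begin{theorem}\label{main2}
There is an absolute constant $\alpha>0$ with the following property. Let $P,Q$ be as in \eqref{eq:planes}, and suppose that
\[
\kappa:=\frac{\max_j\phi_j}{\min_j\phi_j}\le\frac12\,n^{\alpha}.
\]
Every stationary integral $n$-varifold in $\R^{2n}$ asymptotic to $|P|+|Q|$ is, after a translation and a dilation, $|P|+|Q|$ or the Lawlor neck.
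\end{theorem}

In contrast with the theorem of Li and Wang for cycles, some restriction on the angles is necessary. The following example is a triple junction of the kind Lawlor used as a competitor for size in \cite{L94}.

\begin{proposition}\label{example}
For each $n\ge2$, let $P,Q$ be the pair \eqref{eq:planes} with $\phi_1=\dots=\phi_{n-1}=\frac{\pi}{3(n-1)}$ and $\phi_n=\frac{2\pi}{3}$, so that $\kappa=2(n-1)$. There is a stationary integral varifold asymptotic to $|P|+|Q|$ which has a triple junction along an $(n-1)$-dimensional ellipsoid.
\end{proposition}

Thus the best bound on $\kappa$ in Theorem~\ref{main2} lies between $n^\alpha/2$ and $2(n-1)$. We do not determine its growth rate, and we do not know whether Theorem~\ref{main1} holds for $2\le n\le5$.

The proofs use no calibration. A Lawlor neck is swept out by ellipsoids, which are the level sets of a bounded harmonic function $t$. On the given varifold we construct a harmonic function $h$ that plays the role of $t$; harmonic functions separating the ends of a minimal hypersurface were used in \cite{CSZ}. We then test stationarity with a vector field $Y(X,h)$, and harmonicity with a function $U(X,h)$. We choose $Y$ and $U$ so that the sum of the two integrands is pointwise nonnegative and vanishes only on Lawlor necks.

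\section{Preliminaries}

\subsection{Integral varifolds}
We refer to \cite{Simon} for varifolds. We write $\|V\|$ for the weight measure of $V$, $\reg V$ for its regular set, and $|M|$ for the multiplicity one varifold of a submanifold $M$. We say that $V$ is \emph{asymptotic to} $|P|+|Q|$ if its images under $X\mapsto X/\lambda$ converge to $|P|+|Q|$ as $\lambda\to\infty$.

We use three standard facts about a stationary integral varifold $V$.
\begin{itemize}
\item (Monotonicity.) The density at a point is at most the density at infinity. If they are equal, $V$ is a cone about that point.
\item (Allard's theorem \cite{Allard}.) Points of density one are regular.
\item (Constancy.) In an open set where $\spt V$ lies in a connected, properly embedded $n$-manifold $M$, the varifold is a constant multiple of $|M|$.
\end{itemize}
A dot between vectors of $\Cn$ denotes the real inner product. For a linear map, $|\cdot|$ is the Hilbert--Schmidt norm.

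\subsection{Lawlor necks}\label{sec:necks}
Let $\beta_1,\dots,\beta_n>0$ have product $1$. For $s\in\R$, set
\[
r_j=\sqrt{\beta_j+s^2},\qquad W=r_1\cdots r_n,\qquad R=s\sqrt{(W^2-1)/s^2},\qquad t=\int_0^s\frac{s}{R}\,ds .
\]
We use $t\in(-t_*,t_*)$ as the variable. If $n\ge3$, then $t_*<\infty$. Put
\[
K_j=r_j^{-2},\qquad K=\diag(K_j),\qquad \sigma=\sum_jK_j,\qquad \psi_j=\int_0^tK_j\,dt ,
\]
and write $\tr K^2=\sum_jK_j^2$. Since $(r_j^2)^{\textstyle\cdot}=2R$, we have
\begin{equation}\label{eq:ode}
W^2=1+R^2,\qquad \dot R=\sigma W^2,\qquad \dot K=-2RK^2,\qquad \dot\psi_j=K_j .
\end{equation}
The Lawlor neck is the connected, properly embedded minimal submanifold
\[
\cL=\bigl\{(r_1e^{i\psi_1}\omega_1,\dots,r_ne^{i\psi_n}\omega_n):\ |t|<t_*,\ \omega\in S^{n-1}\bigr\}.
\]
It is asymptotic to the planes \eqref{eq:planes} with $\phi_j=2\psi_j(t_*)$, and every pair \eqref{eq:planes} arises from some $\beta$; see \cite{L89} and \cite[Example~3.9]{IJO}. As $s\to\infty$, we have $\phi_j/2-\psi_j=O(s^{-n})$.

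The function $\Psi=\operatorname{arccot}R\in(0,\pi)$ satisfies $\dot\Psi=-\sigma$ and $W=1/\sin\Psi$. Since $r_k^2/\beta_k\le W^2$,
\begin{equation}\label{eq:ratio}
\frac{K_j}{K_k}\le\min\Bigl\{1,\frac{\beta_k}{\beta_j\sin^2\Psi}\Bigr\}\qquad\text{if }\beta_k\le\beta_j .
\end{equation}

\begin{lemma}\label{pinch}
For all $j,k$ and $t$, we have $K_k\le4\kappa^2K_j$.
\end{lemma}

\begin{proof}
It suffices to take $\beta_k$ smallest and $\beta_j$ largest. We have $\phi_j=2\int_0^{\pi/2}(K_j/\sigma)\,d\Psi$. On $(0,\pi/2]$ the function $K_k/\sigma$ is nondecreasing in $\Psi$, while the right side of \eqref{eq:ratio} is nonincreasing. Chebyshev's integral inequality and $\sin\Psi\ge2\Psi/\pi$ give
\[
\phi_j\le\phi_k\int_0^1\min\Bigl\{1,\frac{\beta_k}{\beta_jx^2}\Bigr\}dx\le2\phi_k\sqrt{\beta_k/\beta_j}.
\]
Hence $K_k/K_j\le\beta_j/\beta_k\le4\kappa^2$.
\end{proof}

\section{Stationary integral varifolds}

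In this section $n\ge3$, the planes are given by \eqref{eq:planes}, and $V$ is a stationary integral $n$-varifold asymptotic to $|P|+|Q|$.

\subsection{Regularity at infinity}
By \cite{Allard,AA}, outside a compact set $V$ is the sum of two multiplicity one graphs $\Sigma_+$ and $\Sigma_-$, over exterior domains in $P$ and $Q$. The graphing functions have expansions
\[
\zeta_\pm(x)=A_\pm+B_\pm|x|^{2-n}+O(|x|^{1-n}),
\]
which may be differentiated; see \cite[Theorem~3.3]{Lee} and \cite[Section~2.2]{LW}. These expansions concern one end at a time and use only the minimal surface system.

For large $\rho$, let $V_\rho$ be the part of $V$ left after removing $\Sigma_\pm\cap\{|x|>\rho\}$, and let $\eta$ be its outward conormal. For every $C^1$ vector field $Z$,
\begin{equation}\label{eq:first}
\int\dv_VZ\,d\|V_\rho\|=\sum_\pm\int_{\Sigma_\pm\cap\{|x|=\rho\}}Z\cdot\eta .
\end{equation}
As in \cite[Theorem~3.5]{Lee}, constant fields $Z$ give $B_++B_-=0$. Since $P^\perp\cap Q^\perp=0$, both coefficients vanish. We translate the intersection point of $A_++P$ and $A_-+Q$ to the origin. From now on,
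\begin{equation}\label{eq:decay}
|\zeta_\pm|+|x||\partial\zeta_\pm|=O(|x|^{1-n}).
\end{equation}

\subsection{Test pairs}
A \emph{state} consists of a point $X\in\Cn$, a time $t\in(-t_*,t_*)$, an unoriented $n$-plane $\xi$, a unit vector $e\in\xi$, and a number $m\ge0$. A function $h$ on $V$ with values in $(-t_*,t_*)$ gives the states
\[
t=h(X),\qquad \xi=T_XV,\qquad me=\nabla h .
\]
Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $\xi$ and $\xi\cap e^\perp$. For a function $F(X,t)$ and a vector field $Y(X,t)$, define
\begin{gather*}
\nabla'F=\Pi'\partial_XF,\qquad DF=e\cdot\partial_XF+m\,\partial_tF,\qquad \nabla F=\nabla'F+(DF)e,\\
\dv Y=\tr(\Pi\,\partial_XY)+m\,e\cdot\partial_tY .
\end{gather*}
At the states given by $h$, the quantities $\nabla F$ and $\dv Y$ are the tangential gradient of $F(X,h)$ and the tangential divergence of $Y(X,h)$.

\begin{definition}
A \emph{test pair} $\cP=(Y,U)$ consists of a $C^1$ vector field and a $C^1$ function on $\Cn\times(-t_*,t_*)$. Its \emph{integrand} and \emph{flux} are
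\[
\cI(\cP)=\dv Y+m\,DU,\qquad j(\cP)=\Pi Y+mUe .
\]
\end{definition}

Both are continuous functions of $(X,t,\xi,me)$, and
\begin{equation}\label{eq:leibniz}
\cI(F\cP)=F\,\cI(\cP)+\nabla F\cdot j(\cP).
\end{equation}

At time $t$ we express all vectors in the rotated frame obtained by applying $\diag(e^{-i\psi_j(t)})$. In this frame we write
\begin{gather*}
X=u+iv,\qquad d=a+ib:=e-m(R+i)KX,\\
\Lambda=X\cdot KX,\qquad w=u\cdot Kv,
\end{gather*}
where $u,v,a,b\in\R^n$. If $v=0$ and $\Lambda=\lambda^2>0$, then $X\in\lambda\cL$. By \eqref{eq:ode},
\begin{equation}\label{eq:D}
\begin{aligned}
Du&=\re e+mKv=a+mRKu, &\qquad D\Lambda&=2\,d\cdot KX,\\
Dv&=\im e-mKu=b+mRKv, & Dw&=a\cdot Kv+b\cdot Ku .
\end{aligned}
\end{equation}
For a vector field whose components in the rotated frame are $f$,
\begin{equation}\label{eq:divframe}
\dv f=\tr(\Pi'\partial_Xf)+e\cdot(Df+imKf).
\end{equation}

Let $\tau=\tau(\rho)$ be the value of $t$ at $s=\rho$. A \emph{boundary state at radius $\rho$} is a state with $X\in\Sigma_\pm\cap\{\rho/2\le|x|\le\rho\}$, $t=\pm\tau$, $\xi=T_XV$ and $m=0$. By \eqref{eq:decay} and Section~\ref{sec:necks}, these states satisfy
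\begin{equation}\label{eq:bdry}
K_j\asymp\rho^{-2},\qquad W\asymp\rho^n,\qquad |u|\asymp\rho,\qquad |v|+\rho|\nabla v|=O(\rho^{1-n}).
\end{equation}
In particular $|\Pi(if)|=O(\rho^{-n})|f|$ for $f\in\R^n$.

\begin{theorem}\label{criterion}
Suppose that a test pair $\cP=(Y,U)$ has the following properties.
\begin{enumerate}
\item[(i)] $\cI(\cP)\ge0$ at every state. If equality holds and $X\ne0$, then $d=0$ and $v=0$.
\item[(ii)] At boundary states, $|\Pi Y|=O(\rho^{1-2n})$ and $|U|+\rho|\nabla U|=O(\rho^{-n})$.
\end{enumerate}
Then $V=|P|+|Q|$, or $V=|\lambda\cL|$ for some $\lambda>0$.
\end{theorem}

\begin{proof}
If some point has density $2$, then $V$ is a cone, and $V=|P|+|Q|$ by \eqref{eq:decay}. Otherwise the multiplicity is $1$ almost everywhere, so $\reg V$ has full measure. Integrals and $L^2$ norms below are taken with respect to $\|V\|$.

\emph{Step 1: almost harmonic functions.} Let $\mathcal A_\rho$ be the set of $f\in C^1(\Cn)$ with $f=\pm1$ on $\Sigma_\pm\cap\{|x|\ge\rho\}$. The numbers $c_\rho=\inf_{\mathcal A_\rho}\int|\nabla f|^2$ are finite and nonincreasing in $\rho$. Given $\eps_\rho\in(0,1/\rho)$, choose $f_\rho\in\mathcal A_\rho$ with energy less than $c_\rho+\eps_\rho^2$. We may assume $|f_\rho|\le1$, by composing with a $C^1$ map $\R\to[-1,1]$ that fixes $\pm1$ and has Lipschitz constant close to $1$. Comparison with $f_\rho+\lambda\varphi$, $\lambda\in\R$, gives
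\begin{equation}\label{eq:almost}
\Bigl|\int\nabla f_\rho\cdot\nabla\varphi\Bigr|\le\eps_\rho\|\nabla\varphi\|_{L^2}
\end{equation}
for all $\varphi\in C^1$ vanishing on $\Sigma_\pm\cap\{|x|\ge\rho\}$.

Put $h_\rho=\tau f_\rho$. Choose cutoff functions $\chi_\pm$ that equal $1$ on $\Sigma_\pm\cap\{|x|\ge\rho\}$, vanish on $\spt V$ outside $\Sigma_\pm\cap\{|x|>\rho/2\}$, and have gradients $O(1/\rho)$. Apply \eqref{eq:almost} to
\[
\varphi=U(X,h_\rho)-\chi_+U(X,\tau)-\chi_-U(X,-\tau).
\]
The norm $\|\nabla\varphi\|_{L^2}$ has a bound that depends on $\rho$ but not on $\eps_\rho$. So we can choose $\eps_\rho$ to make the right side of \eqref{eq:almost} at most $1/\rho$. By (ii), the gradients of the last two terms of $\varphi$ have $L^2$ norm $O(\rho^{-1-n/2})$ on $V_\rho$. Therefore
\[
\int\nabla h_\rho\cdot\nabla\bigl(U(X,h_\rho)\bigr)\longrightarrow0 .
\]
By \eqref{eq:first} and (ii), the integral of $\dv_V(Y(X,h_\rho))$ over $V_\rho$ is $O(\rho^{-n})$. Thus, at the states given by $h_\rho$,
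\begin{equation}\label{eq:tozero}
\int\cI(\cP)\,d\|V_\rho\|\longrightarrow0 .
\end{equation}

\emph{Step 2: the limit.} The convex sets $\mathcal A_\rho$ increase with $\rho$, so the parallelogram law shows that $\nabla f_\rho$ is Cauchy in $L^2$. Along a subsequence, $h_\rho$ converges in $W^{1,2}_{\rm loc}(\reg V)$ to a function $h$, and $(h_\rho,\nabla h_\rho)\to(h,\nabla h)$ almost everywhere. By \eqref{eq:almost}, $h$ is harmonic on $\reg V$, and $|h|\le t_*$. By the strong maximum principle, $\Omega=\{|h|<t_*\}$ is a union of components of $\reg V$. Fatou's lemma, (i) and \eqref{eq:tozero} give $\cI(\cP)=0$ on $\Omega$.

Suppose that $F\in C^1(\Cn\times[-t_*,t_*])$ and that $F(X,h)$ is locally constant on $\reg V$. Testing stationarity with $F(X,h_\rho)Z$ and passing to the limit, we obtain
\begin{equation}\label{eq:split}
\int F(X,h)\dv_VZ=0\qquad\text{for all }Z\in C^1_c .
\end{equation}

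\emph{Step 3: the case $\Omega=\emptyset$.} By \eqref{eq:split} with $F=t_*\pm t$, the restrictions $V_\pm$ of $V$ to $\{h=\pm t_*\}$ are stationary. Also $\nabla f_\rho\to0$ in $L^2$. Hardy's inequality on $\Sigma_\pm$, applied to $f_\rho\mp1$, shows that $h=\pm t_*$ there. Hence $V_+$ and $V_-$ have density $1$ at infinity, and they are planes by monotonicity. So $V=|P|+|Q|$.

\emph{Step 4: the case $\Omega\neq\emptyset$.} By (i), on $\Omega\setminus\{0\}$ we have $v=0$ and $e=m(R+i)Ku$. In particular $\nabla h\ne0$, and $D\Lambda=0$ by \eqref{eq:D}. Since $\nabla'v=0$, the space $\xi\cap e^\perp$ lies in $\R^n$. It is orthogonal to $e$, so
\[
R\,\nabla'\Lambda=2R\,\Pi'Ku=0 .
\]
The set $\{R=0\}=\{h=0\}$ has empty interior. Hence $\Lambda$ is locally constant on $\Omega$. Let $\lambda^2>0$ be one of its values.

For $\vartheta\in C_c^1(0,\infty)$, the function $F=\vartheta(\Lambda)$ extends by zero to a $C^1$ function up to $t=\pm t_*$, because $K\to0$ there. In \eqref{eq:split}, let $\vartheta$ decrease to the indicator function of $\{\lambda^2\}$. We find that the restriction $V'$ of $V$ to $\Omega\cap\{\Lambda=\lambda^2\}$ is stationary. It is nonzero and supported in $\lambda\cL$, so $V'=|\lambda\cL|$ by constancy. Finally, $V-V'$ is stationary and has density $0$ at infinity, so it vanishes.
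\end{proof}

\section{Construction of test pairs}

\subsection{Two identities}
Given a smooth function $\gamma(t)$, define, in the rotated frame,
\[
\cP_1=\Bigl(\frac{1-iR}{W^2}KX,\ -\sigma w\Bigr),\qquad
\cP_2=\bigl(iv,\ \gamma|v|^2-w\bigr).
\]
We write $\cP_k=(Y_k,U_k)$ and $j_k=j(\cP_k)$.

\begin{lemma}\label{identities}
At every state,
\begin{align}
W^2\cI(\cP_1)&=\sigma\bigl(|d|^2-2mW^2a\cdot Kv\bigr)+E_1,\label{eq:I1}\\
W^2j_1&=\Pi'\bigl((1-iR)KX\bigr)+\bigl(d\cdot(1-iR)KX-mW^2\sigma w\bigr)e,\label{eq:j1}\\
\cI(\cP_2)&=|\nabla'v|^2+|Dv+m\gamma v|^2-2m\,a\cdot Kv\label{eq:I2}\\
&\qquad+m^2\bigl((\dot\gamma-\gamma^2)|v|^2+|Kv|^2\bigr),\notag\\
j_2&=\tfrac12\nabla|v|^2+m\gamma|v|^2e,\label{eq:j2}
\end{align}
where
\[
E_1=\tr(K\Pi)-\sigma-2mR\,d\cdot(1-iR)K^2X+2m^2W^2Rw\tr K^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu=(1-iR)/W^2$ and $Z=m(R+i)KX$, so that $e=d+Z$. The vector $Z$ is orthogonal to $\mu KX$ and to $\mu K^2X$. This gives \eqref{eq:j1}. Since $iK$ is skew and $\dot\mu=i\sigma(R+i)^2/W^2$,
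\[
W^2\dv Y_1=\tr(K\Pi)+\sigma\,e\cdot(iR-1)Z-2mR\,d\cdot(1-iR)K^2X .
\]
Using $|d+Z|^2=1$, $(1+iR)(R+i)=iW^2$ and \eqref{eq:D}, we get
\[
e\cdot(iR-1)Z=|d|^2-1+d\cdot(1+iR)Z=|d|^2-1+mW^2(Dw-2a\cdot Kv).
\]
As $DU_1=-\sigma Dw+2mRw\tr K^2$, this proves \eqref{eq:I1}.

By \eqref{eq:divframe} and \eqref{eq:D},
\begin{align*}
\dv Y_2&=|\nabla'v|^2+(Dv+mKu)\cdot Dv-m(Du-mKv)\cdot Kv\\
&=|\nabla'v|^2+|Dv|^2+m^2|Kv|^2+m(Dw-2a\cdot Kv).
\end{align*}
Adding $mDU_2$ gives \eqref{eq:I2}. Finally, $\Pi'(iv)=\frac12\nabla'|v|^2$ and $e\cdot iv=v\cdot Dv+mw$, which gives \eqref{eq:j2}.
\end{proof}

By \eqref{eq:bdry}, the pair $\sigma^{-1}\cP_1$ has property (ii). So does $\cP_2$, provided that $|\gamma|\le\sigma W$.

\subsection{The Lagrangian catenoid}

\begin{lemma}\label{symmetricpair}
Assume \eqref{eq:symmetric} and $n\ge6$. Write $r=r_1=\dots=r_n$ and take $\gamma=2R/r^2$. Then $\cP=\sigma^{-1}\cP_1+\cP_2$ has properties {\rm(i)} and {\rm(ii)}.
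\end{lemma}

\begin{proof}
Only (i) remains to be checked. Here $K=r^{-2}I$ and $\sigma=nr^{-2}$. Thus
\[
E_1=-2mRr^{-2}W^2\,e\cdot j_1,\qquad \nabla\sigma^{-1}=2mRr^{-2}\sigma^{-1}e,
\]
and these two contributions cancel in \eqref{eq:leibniz}. By \eqref{eq:ode}, $\dot\gamma-\gamma^2=(2nW^2-8R^2)r^{-4}$. Adding \eqref{eq:I2} and completing the square in $a$, we obtain
\begin{align*}
\cI(\cP)={}&\Bigl|\frac aW-\frac{2mW}{r^2}v\Bigr|^2+\frac{|b|^2}{W^2}+|\nabla'v|^2+|Dv+m\gamma v|^2\\
&+\frac{(2n-12)R^2+2n-3}{r^4}\,m^2|v|^2 .
\end{align*}
This is nonnegative for $n\ge6$. If it vanishes, then $mv=0$ and $d=0$. Since $|e|=1$, the equation $d=0$ forces $m>0$, so $v=0$.
\end{proof}

\subsection{Lawlor necks with unequal angles}
For unequal angles, $E_1$ vanishes only to first order along the neck. We cancel its linear part with a third pair, and absorb the remaining errors with a weight.

For a function $F(u,t)$, write $\dot F=\partial_tF+\partial_uF\cdot RKu$, where $\partial_t$ is now taken at fixed $u$. By \eqref{eq:D},
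\begin{equation}\label{eq:dot}
DF=m\dot F+\partial_uF\cdot a .
\end{equation}
For $u\ne0$, set
\begin{gather*}
N=Ku,\qquad S_k=u\cdot K^ku,\qquad q=\frac{S_1}{S_2},\\
g=-\frac{2q}{S_2}\Bigl(KN-\frac{S_3}{S_2}N\Bigr),\qquad
\Delta=\frac{S_4}{S_2}-\frac{S_3^2}{S_2^2}.
\end{gather*}
Then $|N|^2=S_2$, and $g$ is the component of $\partial_uq$ orthogonal to $N$. From $\dot S_k=-2(k-1)RS_{k+1}$ and $(K^ku)^{\textstyle\cdot}=(1-2k)RK^{k+1}u$, we compute
\begin{equation}\label{eq:g}
\begin{gathered}
\dot q=2Rq\frac{S_3}{S_2},\qquad (S_2g)^{\textstyle\cdot}=-3RS_2Kg-8Rq\Delta N,\\
\dv_u(S_2g)=-2q\Bigl(\tr K^2-\sigma\frac{S_3}{S_2}-4\Delta\Bigr).
\end{gathered}
\end{equation}
Here $\dv_u$ is the divergence in $u\in\R^n$.

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $X\neq0$, define
\begin{gather*}
\chi=\chi_0\Bigl(\frac{nW^2|v|^2}{|X|^2}\Bigr),\qquad \hat q=\chi q+(1-\chi)\frac n\sigma,\qquad
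\cP_3=\Bigl(\frac{Rw}{W^2}\,g,\ S_2\,g\cdot v\Bigr),\\
\cQ=\hat q\,\cP_1+n\cP_2+\chi\cP_3,\qquad H=\sigma W^2|v|^2,\qquad G=\Lambda+H .
\end{gather*}
In $\cP_2$ we now take $\gamma=(1-\delta)\sigma R$, with $0<\delta\le\frac12$. On the support of $\chi$ we have $|u|\ge|X|/2$, so $\cQ$ is smooth for $X\ne0$.

\begin{lemma}\label{generalpair}
There is an absolute constant $A\ge2$ such that, if $n\ge(2\kappa)^A$, then $G^p\cQ$ has properties {\rm(i)} and {\rm(ii)} for suitable $p\ge1$ and $\delta$.
\end{lemma}

\begin{proof}
By homogeneity, $G^p\cQ$ extends to a $C^1$ pair whose integrand is zero at $X=0$. By \eqref{eq:bdry}, $\cP_3$ satisfies the bounds in (ii), and each of the factors $F=G^p,\ \chi,\ \sigma\hat q$ satisfies $|F|+\rho|\nabla F|=O(1)$ at boundary states. This proves (ii).

For (i), fix a state with $X\ne0$. Replacing $(X,m)$ by $(\lambda X,m/\lambda)$ multiplies $\cI(G^p\cQ)$ by a positive number. So does a change of the unit of time, which replaces $(K,m)$ by $(\lambda K,m/\lambda)$ and preserves \eqref{eq:ode}. We may therefore assume that, at this state,
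\[
|X|=1,\qquad\sigma=n .
\]
In the rest of the proof, $C$, $1/c$ and the constants in $O(\cdot)$ are bounded by an absolute power of $2\kappa$. They do not depend on $n$, $p$, $\delta$ or the state. By Lemma~\ref{pinch}, the numbers $K_j$, $\hat q$ and $\Lambda$ lie between $c$ and $C$. We assume $\delta n\ge C$, which will hold for the final choice of constants.

Put $M=mW$ and
\[
\cN^2=|d|^2+W^2|\nabla v|^2+(nMW|v|)^2,\qquad \cT=|\Pi'KX|\le C .
\]
The definition of $d$ gives $\bigl|M|KX|-1\bigr|\le|d|$. Together with \eqref{eq:D}, this yields
\begin{equation}\label{eq:basic}
\begin{gathered}
M\le C(1+\cN),\qquad \min\{1,nW|v|\}\le C\cN,\qquad W|b|\le C\cN,\\
W|\Pi'(if)|\le\cN|f|\quad(f\in\R^n).
\end{gathered}
\end{equation}
We have $(1-iR)X=(u+Rv)+i(v-Ru)$. So \eqref{eq:j1} and \eqref{eq:basic} give
\begin{equation}\label{eq:fluxes}
\begin{gathered}
W^2\Pi'j_1=\Pi'KX+O(\cN+W|v|),\qquad W^2e\cdot j_1=O\bigl((1+W|v|)\cN\bigr),\\
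W^2\chi j_3=O(\cN+W|v|).
\end{gathered}
\end{equation}

We will also use the following fact. If $\Pi_0,\Pi_1$ are orthogonal projections of the same rank, then $|\Pi_1-\Pi_0|^2=2|\Pi_0^\perp\Pi_1|^2$ and
\begin{equation}\label{eq:proj}
\tr\bigl(K(\Pi_1-\Pi_0)\bigr)=2\tr(\Pi_0K\Pi_0^\perp\Pi_1)+O(|\Pi_0^\perp\Pi_1|^2).
\end{equation}
Indeed, the two diagonal blocks of $\Pi_1-\Pi_0$ with respect to $\Pi_0$ are semidefinite, with traces $\mp|\Pi_0^\perp\Pi_1|^2$.

\emph{Step 1: the main terms.} By \eqref{eq:leibniz} and \eqref{eq:I1},
\begin{gather*}
W^2\cI(\cQ)=n\hat q\bigl(|d|^2-2mW^2a\cdot Kv\bigr)+nW^2\cI(\cP_2)+E,\\
E=\hat qE_1+W^2\nabla\hat q\cdot j_1+W^2\cI(\chi\cP_3).
\end{gather*}
By \eqref{eq:ode},
\[
\dot\gamma-\gamma^2\ge(1-\delta)W^2(\delta n^2-2\tr K^2)\ge\tfrac14\delta n^2W^2 .
\]
Also $|\gamma|\le nW$ and $nmW^2|a\cdot Kv|\le C\cN^2$. Hence \eqref{eq:I2} gives
\begin{equation}\label{eq:main}
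W^2\cI(\cQ)\ge(c\delta n-C)\cN^2+E .
\end{equation}

\emph{Step 2: a rough bound.} We claim that
\begin{equation}\label{eq:rough}
|E|\le C(1+\sqrt n\,\cN^2).
\end{equation}
Apply \eqref{eq:proj} to $\Pi$ and the projection onto $\R^n$, which commutes with $K$. This gives $|\tr(K\Pi)-\sigma|\le C(1+|\nabla'v|^2)$. By \eqref{eq:basic}, the other terms of $E_1$ are $O(M\cN+\cN^2)$. So $E_1=O(1+\cN^2)$. Next, $\nabla(n/\sigma)=O(M)e$, and \eqref{eq:fluxes} gives $W^2\nabla(n/\sigma)\cdot j_1=O(1+\cN^2)$.

The remaining terms of $E$ vanish outside the support of $\chi$, on which $W|v|\le n^{-1/2}$. There $q$, $g$, $S_2g$ and their first $u$-derivatives are $O(1)$ in operator norm. By \eqref{eq:dot}, their $D$-derivatives are $O(1+\cN)$. By \eqref{eq:fluxes}, $W^2j_1$ and $W^2j_3$ are $O(1+\cN)$. This bounds the term containing $\nabla q$.

Where $\nabla\chi\neq0$, we have $nW|v|\ge\sqrt{n/2}$. Hence $\cN\ge c$ and
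\[
|\nabla\chi|\le C\bigl(1+\sqrt n\,W|\nabla v|+nM\bigr)\le C\sqrt n\,\cN .
\]
This bounds the terms containing $\nabla\chi$.

Finally,
\begin{equation}\label{eq:I3}
\begin{aligned}
W^2\dv Y_3&=R\,g\cdot\nabla w+Rw\dv g+\sigma(1-R^2)mw\,g\cdot e,\\
W^2mDU_3&=mW^2\bigl(S_2\,g\cdot Dv+v\cdot D(S_2g)\bigr),\\
\nabla w&=\Pi'(Kv+iN)+(a\cdot Kv+b\cdot N)e .
\end{aligned}
\end{equation}
By \eqref{eq:divframe}, $\dv g=O(n+\cN)$. Thus $W^2\cI(\cP_3)=O(1+\cN^2+nW|v|)$. If $nW|v|>1$, then $\cN\ge c$, so $nW|v|\le\sqrt n\le C\sqrt n\,\cN^2$. This proves \eqref{eq:rough}.

\emph{Step 3: cancellation of the linear terms.} Suppose that $\eps:=\cN+\cT\le c$, with $c$ small. We claim that $E=O(\eps^2)$. Write $\simeq$ for equality up to $O(\eps^2)$.

Let $\nu=N/|N|$, and let $\Pi_0$ be the projection onto $\nu^\perp\subset\R^n$. Then $|\Pi_0^\perp\Pi'|^2=|\nabla'v|^2+|\Pi'\nu|^2$. It follows that
\[
M|N|-1,\qquad nW|v|,\qquad e-\frac{R+i}{W}\nu,\qquad |\Pi'-\Pi_0|
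\]
are all $O(\eps)$. In particular $\chi=1$ near $(X,t)$, so
\[
E=qE_1+W^2\nabla q\cdot j_1+W^2\dv Y_3+W^2mDU_3 .
\]
Set
\begin{gather*}
x_1=g\cdot\Pi'N,\qquad x_2=g\cdot\Pi'(iN),\qquad x_3=g\cdot Dv=e\cdot ig,\qquad x_4=g\cdot Kv,\\
x_5=g\cdot e,\qquad x_6=(a-Rb)\cdot N,\qquad y=2Rqw/S_2 .
\end{gather*}
Each of $x_1$, $Wx_2$, $Wx_3$, $Wx_4$, $x_5$, $x_6$ and $ny$ is $O(\eps)$.

We have $qK\nu=q(S_3/S_2)\nu-\frac12|N|g$. So \eqref{eq:proj}, applied to $\Pi'$ and to the projection onto $e$, gives
\[
q\tr(K\Pi')\simeq q\Bigl(\sigma-\frac{S_3}{S_2}\Bigr)-x_1,\qquad
q\,e\cdot Ke\simeq q\frac{S_3}{S_2}-\frac{|N|}{W}(Rx_5+x_3).
\]
By \eqref{eq:D}, $(a-Rb)\cdot g=x_5-Rx_3+mW^2x_4$. Therefore
\begin{align*}
-2qmR\,d\cdot(1-iR)K^2X&\simeq-2qmR\,(a-Rb)\cdot KN\\
&\simeq-m\dot q\,x_6+\frac{R|N|}{W}(x_5-Rx_3)+Rx_4 .
\end{align*}
Adding these expressions and the last term of $qE_1$, we get
\begin{equation}\label{eq:lin1}
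qE_1\simeq-x_1-W|N|x_3+Rx_4-m\dot q\,x_6+y\tr K^2 .
\end{equation}

Next, $W^2j_1=O(\eps)$, $\nabla'q=\Pi'g+O(\eps)$ and $Dq=m\dot q+O(\eps)$. So \eqref{eq:j1} and \eqref{eq:g} give
\begin{equation}\label{eq:lin2}
W^2\nabla q\cdot j_1\simeq x_1-Rx_2+Rx_4+m\dot q\,x_6-y\sigma\frac{S_3}{S_2}.
\end{equation}

Differentiating $g\cdot N=0$ gives $N\cdot(\partial_ug)N=-g\cdot KN$ and $N\cdot\dot g=R\,g\cdot KN$. Hence
\[
\tr(\Pi_0\partial_ug)=\dv_ug+\frac{g\cdot KN}{S_2},\qquad
e\cdot(Dg+imKg)=\frac{g\cdot KN}{S_2}+O(\eps).
\]
By \eqref{eq:divframe}, $\dv g=S_2^{-1}\dv_u(S_2g)+O(\sqrt n\,\eps)$. Since $Rw=O(\eps/n)$, equations \eqref{eq:I3} and \eqref{eq:g} give
\begin{align}
W^2\dv Y_3&\simeq Rx_2+Rx_4-y\Bigl(\tr K^2-\sigma\frac{S_3}{S_2}-4\Delta\Bigr),\label{eq:lin3}\\
W^2mDU_3&\simeq W|N|x_3-3Rx_4-4y\Delta .\label{eq:lin4}
\end{align}
The right sides of \eqref{eq:lin1}--\eqref{eq:lin4} add up to zero, which proves the claim. Using \eqref{eq:rough} when $\eps>c$, we conclude that at every state
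\begin{equation}\label{eq:E}
|E|\le C(\cT^2+\sqrt n\,\cN^2).
\end{equation}

\emph{Step 4: the weight.} The factor $G^p$ will absorb the term $C\cT^2$. By \eqref{eq:basic}, $W|v|\le C\sqrt G\,\cN$. Also $1+W|v|\le C\sqrt G$ and $\nabla\Lambda=2\Pi'KX+O(\cN)$. By \eqref{eq:j2} and \eqref{eq:ode},
\[
2nW^2j_2=\nabla H-2\Bigl(\delta n-\frac{\tr K^2}{n}\Bigr)mRHe=\nabla H+O\bigl(\delta\sqrt n\sqrt G\,\cN\bigr).
\]
Combining these with \eqref{eq:fluxes}, we obtain
\[
2W^2j(\cQ)=\hat q\,\nabla\Lambda+\nabla H+O\bigl((1+\delta\sqrt n)\sqrt G\,\cN\bigr).
\]

If $nW|v|\le1$, then $G\le C$ and $|\nabla H|\le C\cN$. In this case we may replace $\hat q\nabla\Lambda+\nabla H$ by $\hat q\nabla G$. If $nW|v|>1$, then $\cN\ge c$, so $|\nabla\Lambda|+\cT\le C\cN$. In this case we may replace it by $\nabla G$. In both cases $\cT^2\le C(|\nabla G|^2/G+\cN^2)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:weight}
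W^2\,\frac{\nabla G}{G}\cdot j(\cQ)\ge c\,\cT^2-C(1+\delta^2n)\cN^2 .
\end{equation}

By \eqref{eq:leibniz}, \eqref{eq:main}, \eqref{eq:E} and \eqref{eq:weight}, there are constants $c\le1\le C$ such that, whenever $\delta n\ge C$,
\[
W^2G^{-p}\,\cI(G^p\cQ)\ge(cp-C)\cT^2+\bigl(c\delta n-C\sqrt n-Cp(1+\delta^2n)\bigr)\cN^2 .
\]
Take $p=C/c$ and $\delta=c/(2Cp)$. The right side is then
\[
\bigl(\tfrac12c\delta n-C\sqrt n-Cp\bigr)\cN^2 .
\]
If $n$ is at least a sufficiently large absolute power of $2\kappa$, then $\delta n\ge C$ and this coefficient is positive. Finally, $\cN=0$ implies $d=0$, hence $m>0$, and hence $v=0$. This proves (i).
\end{proof}

\section{Proof of main theorems}

Let $V$ be a stationary integral varifold asymptotic to $|P|+|Q|$. We translate it so that \eqref{eq:decay} holds.

\subsection{Proof of Theorem \ref{main1}}
Take $\beta_1=\dots=\beta_n=1$, so that $\cL$ is the Lagrangian catenoid. Lemma~\ref{symmetricpair} provides a test pair with properties (i) and (ii). By Theorem~\ref{criterion}, $V=|P|+|Q|$ or $V=|\lambda\cL|$. \qed

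\subsection{Proof of Theorem \ref{main2}}
Let $\alpha=1/A$, with $A$ as in Lemma~\ref{generalpair}. The hypothesis says that $n\ge(2\kappa)^A\ge4$. The conclusion follows from Lemma~\ref{generalpair} and Theorem~\ref{criterion}. \qed

\subsection{Proof of Proposition \ref{example}}
Consider the neck of Section~\ref{sec:necks} with $\beta_1=\dots=\beta_{n-1}=\beta\ge1$ and $\beta_n=\beta^{1-n}$. Let $t_0$ be the time at which $\Psi=\pi/3$, and let $\Sigma$ be the part $\{t\ge t_0\}$ of the neck, rotated by $\diag(e^{-i\psi_j(t_0)})$. Its boundary bounds a solid ellipsoid $\mathcal E\subset\R^n$. Let $\nu$ be the outward unit normal of $\partial\mathcal E$ in $\R^n$.

Along the neck, $\partial_tX=(R+i)KX$. So the inward conormal of $\Sigma$ is $W^{-1}(R+i)\nu=e^{i\pi/3}\nu$. The inward conormals of the complex conjugate $\overline\Sigma$ and of $\mathcal E$ are $e^{-i\pi/3}\nu$ and $-\nu$. These three vectors add up to zero, so
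\[
|\Sigma|+|\overline\Sigma|+|\mathcal E|
\]
is a stationary integral varifold with a triple junction along $\partial\mathcal E$. It is asymptotic to the planes $\diag(e^{\pm i\theta_j/2})\R^n$, where
\[
\theta_j=2\int_0^{\pi/3}\frac{K_j}{\sigma}\,d\Psi,\qquad \sum_j\theta_j=\frac{2\pi}{3}.
\]
For $\beta=1$ we have $\theta_n=2\pi/(3n)\le\pi/3$. By \eqref{eq:ratio}, $\theta_n\to2\pi/3$ as $\beta\to\infty$. Hence some $\beta$ gives $\theta_n=\pi/3$, and then $\theta_j=\pi/(3(n-1))$ for $j<n$. These angles satisfy \eqref{eq:angle}, and the corresponding $\phi_j$ are the ones in the statement. \qed

\end{document}
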